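# Long-range chiral order of $sp^2$-orbital bosons in a hexagonal lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in hybridized orbital bands can break time-reversal symmetry spontaneously. For the $sp^2$ Bose-Hubbard model on the hexagonal lattice, chiral Mott states have been predicted by dynamical mean-field theory. We prove long-range chiral order at strong coupling, with no truncation of the occupation numbers. The orbital moments align in parallel through a sixth-order ring exchange $K>0$, which we obtain in closed form. With $n=2$ or $n\ge4$ bosons per $p$ site, the order holds at all temperatures $T\le1.8K$. At $n=3$ a transverse field of the same order appears, and we prove order under an explicit condition that the previously studied parameters satisfy. We also give the complete fourth-order exchange at unit filling. It is less than half the earlier value at those parameters and can change sign with detuning.

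## I. INTRODUCTION

Higher bands of optical lattices give cold atoms an orbital degree of freedom [1,2]. Contact repulsion favors the combinations $p_x\pm ip_y$, so a site holding several bosons carries an angular momentum [3]. Whether these moments order depends on the lattice. In the $sp^2$ bands of a hexagonal lattice, experiments have found chiral [4] and Potts-nematic [5] superfluids.

Zhang, Tan, Yuan and Li [6] studied this lattice at strong coupling with bosonic dynamical mean-field theory. They found nonzero angular momentum in the Mott states with $n>1$, and a $120^\circ$ orbital pattern at $n=1$, for which they proposed a fourth-order exchange model. Their evidence for chirality relies on a local self-energy approximation. It does not identify the interaction that aligns the moments or its energy scale.

Chiral Mott states on other lattices have been discussed through effective models and numerics [7–9]. Closest to our mechanism is Wu's treatment of multisite exchange on the triangular lattice [7], which builds on the geometric phases of Moore and Lee [10]. On the rigorous side, quantum Pirogov-Sinai theory treats degeneracies lifted in perturbation theory [11,12]. Yin and Lucas recently gave a direct quantum Peierls argument, in which a unitary symmetry is applied inside a domain wall [13]. Three features complicate the present problem: the hopping is unbounded, it is much larger than the ordering energy, and time reversal is antiunitary, so it cannot be applied to part of an entangled state.

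Here we overcome these difficulties with a free-energy form of the Peierls argument and establish chiral order in the full bosonic model. Section II introduces the model and method, Sec. III states the results, and Sec. IV concludes. The proofs are in the Appendix.

## II. MODEL AND METHOD

### A. Model

The lattice is a torus of $M\times M$ cells, each with one $\mathcal S$ site and one $\mathcal P$ site. Let $p_\pm=(p_x\mp ip_y)/\sqrt2$, $n_\pm=p_\pm^\dagger p_\pm$ and $L=n_+-n_-$. With the $x$ axis along a bond, the nearest-neighbor model of Ref. [6] is $H=H_0+tV$, where $t>0$ and

$$
V=\frac1{\sqrt2}\sum_{\mathbf r\in\mathcal S}\sum_{a=1}^3 s_{\mathbf r}^\dagger\,(u_ap_++\bar u_ap_-)_{\mathbf r+\mathbf d_a}+{\rm H.c.},\qquad u_a=e^{2\pi ia/3}. \tag{1}
$$

The on-site part is $H_0=\sum_xh_x$, with

$$
h_{\mathcal S}=\tfrac{U_s}2\hat n(\hat n-1)-\mu_s\hat n,\qquad
h_{\mathcal P}=\tfrac W2\hat n(\hat n-1)+4Jn_+n_--\mu_p\hat n. \tag{2}
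$$

Here $W=U_p-2J$, and we assume $U_s>0$ and $|J|<U_p/2$. Each $h_x$ is shifted to have minimum zero.

Except in Sec. III C, we take $J>0$ and fix an atomic plateau $(m,n)$ with $m\ge0$ and $n\ge2$. This means that

$$
\epsilon_s^+=mU_s-\mu_s,\quad \epsilon_s^-=\mu_s-(m-1)U_s,\quad
\epsilon_p^+=nW-\mu_p,\quad \epsilon_p^-=\mu_p-(n-1)W
$$

are positive, with no condition on $\epsilon_s^-$ if $m=0$. At $t=0$, each $\mathcal S$ site holds $m$ bosons, and each $\mathcal P$ site has a ground doublet $|\pm\rangle$ with $L=\pm n$. Define

$$
\sigma=|+\rangle\langle+|-|-\rangle\langle-|,\qquad \sigma^x=|+\rangle\langle-|+|-\rangle\langle+|.
$$

Time reversal $\Theta$ is complex conjugation in the Fock basis of $s,p_x,p_y$. We call an operator *real* if it commutes with $\Theta$. Thus $H$ and $\sigma^x$ are real, while $L$ and $\sigma$ are odd under $\Theta$.

Brackets denote grand-canonical Gibbs averages, with $k_B=1$. The case $T=0$ means the limit $T\to0$ at fixed $M$.

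### B. Method

For a set of sites $X$, let $h_X=\sum_{x\in X}h_x$, and let $\Pi_X$ project on its kernel. Write $\Pi$ when $X$ is the whole lattice, and put $R=(1-\Pi)/H_0$. In finite volume we use the standard effective Hamiltonian [14]

$$
H_{\rm eff}=\mathcal W^\dagger H\mathcal W,\qquad \mathcal W=\Pi(t)\Pi\,[\Pi\,\Pi(t)\,\Pi]^{-1/2}, \tag{3}
$$

where $\Pi(t)$ is the spectral projector of $H$ that continues $\Pi$.

This expansion alone does not control the thermodynamic limit. We therefore implement it with a finite-depth unitary circuit, a variant of the local Schrieffer-Wolff method [11,15]. The remainder is relatively bounded, as in Ref. [16].

To bound the probability of a domain wall, we first bias the Gibbs state toward that wall. We then replace the biased state by the product of its exterior marginal and its *time-reversed* interior marginal. Passing to a product of marginals cannot lower the entropy, a fact also used for the thermal area law [17]. Comparing the free energies gives a differential inequality for the wall probability.

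## III. RESULTS

### A. Exchange between orbital moments

Define the atomic propagators

$$
G_s=\frac{m+1}{\epsilon_s^+-z}+\frac m{\epsilon_s^-+z},\quad
G_1=\frac{n+1}{\epsilon_p^+-z}+\frac n{\epsilon_p^-+z},\quad
G_2=\frac1{\epsilon_p^++4Jn-z}.
$$

**Proposition 1.** *For $n\ge2$,*

$$
H_{\rm eff}={\rm const}-K\sum_{\langle ij\rangle}\sigma_i\sigma_j-\Gamma\sum_i\sigma_i^x+O(t^7), \tag{4}
$$

*where $\langle ij\rangle$ runs over the bonds of the triangular $\mathcal P$ lattice and*

$$
K=\frac{3t^6}{32}\int_{-i\infty}^{i\infty}\frac{dz}{2\pi i}\,G_s^3\,(G_1+G_2)(G_1-G_2)^2>0. \tag{5}
$$

*If $n\neq3$, then $\Gamma=0$. If $n=3$, then $\Gamma=t^6\langle-|V(RV)^5|+\rangle$, evaluated on one $\mathcal P$ site and its three neighbors.*

The moments are therefore uncoupled through fifth order. Their first interaction comes from a boson circling a hexagon, and it favors parallel alignment on every plateau.

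### B. Long-range chiral order

**Theorem.** *Fix the interactions and chemical potentials on a plateau with $n\ge2$. There are $t_0>0$ and $M_0$ such that, for $0<t<t_0$ and $M\ge M_0$, the Gibbs state of $H$ satisfies*

$$
\langle L_iL_j\rangle\ge n^2/2\qquad\text{for all }i,j\in\mathcal P \tag{6}
$$

*in each of the following cases:*

*(a) $n\ne3$ and $0\le T\le1.8K$;*

*(b) $n=3$, $|\Gamma|\le K/150$ and $0\le T\le K/20$.*

*In both cases, the mean-square deviation of each site occupation from its atomic value is $O(t^2)$, uniformly in $M$.*

Reference [6] finds its chiral Mott states at $U_s=U_p=U$, $J=U/6$ and $\mu_s=\mu_p=\mu$. There $n=3$ occurs only for $4/3<\mu/U<2$, where $m=2$. On this plateau, Appendix B gives

$$
K\simeq5.05\times10^4\,t^6/U^5,\qquad \Gamma\simeq286\,t^6/U^5,\qquad \Gamma/K\simeq1/177. \tag{7}
$$

Condition (b) is met, so **every plateau with $n\ge2$ in that phase diagram has uniform chiral long-range order at small hopping.**

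The temperature range in case (a) is optimal up to a factor of about two, in the following sense.

**Proposition 2.** *Let $n\neq3$ and $T=\theta K$, with fixed $\theta>4/\ln3\simeq3.64$. Then*

$$
\lim_{t\to0}\,\limsup_{M\to\infty}\Big\langle\Big(M^{-2}\sum_iL_i\Big)^2\Big\rangle=0 .
$$

### C. Unit filling

Now allow either sign of $J$ and put $U_+=U_p+2J$. The plateau $m=n=1$ is given by $0<\mu_s<U_s$ and $0<\mu_p<\min(W,U_+)$. Let $\delta=\mu_p-\mu_s$, $\Delta_1=U_s+\delta$ and $\Delta_2=U_+-\delta$. Let $\nu_{\mathbf r,a}$ be the occupation of the $p$ orbital at $\mathbf r+\mathbf d_a$ that points along $\mathbf d_a$.

**Proposition 3.** *On this plateau,*

$$
H_{\rm eff}={\rm const}+\kappa\sum_{\mathbf r\in\mathcal S}\sum_{a<b}\nu_{\mathbf r,a}\nu_{\mathbf r,b}+O(t^5),
$$

$$
\frac{\kappa}{t^4}=2\Big(\frac2{\Delta_1}+\frac1{\Delta_2}\Big)\Big(\frac2{\Delta_1^2}+\frac1{\Delta_2^2}\Big)
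-\frac{24}{\Delta_1^2(2\Delta_1+U_s)}
-\frac2{U_+}\Big(\frac2{\Delta_1}+\frac1{\Delta_2}\Big)^2. \tag{8}
$$

*At $\delta=0$ this reduces to $\kappa=-4t^4(U_s+U_+)/(U_sU_+)^2$.*

In the notation of Ref. [6], $J_x=-3\kappa/4$. The expression given there equals the contribution of the last term of Eq. (8) at $\delta=0$. It omits the normalization term and the triply occupied $\mathcal S$ state. For $U_s=U_p=U$, the values of $\kappa U^3/t^4$ are:

| | Ref. [6] | Eq. (8) |
|---|---|---|
| $J=U/6$ | $-363/32$ | $-21/4$ |
| $J=-U/6$ | $-147/4$ | $-15$ |

At resonance the sign is unchanged, which is consistent with the $120^\circ$ pattern reported there. As $\Delta_1\to0^+$, however, $\kappa\sim8t^4/\Delta_1^3$ is positive, so detuning can reverse the exchange.

## IV. CONCLUSION

We have proved chiral long-range order in the strong-coupling $sp^2$ Bose-Hubbard model and determined its pattern, mechanism and temperature scale. Because that scale is of order $t^6/U^5$, a well-formed moment on each site does not by itself signal an ordered phase.

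The threshold $t_0$ is independent of volume, but we have not estimated it numerically. Filling $n=3$ is covered only under condition (b). We do not prove a charge gap or the $120^\circ$ order, and we do not treat the superfluid or next-nearest-neighbor hopping.

## APPENDIX

### A. Sixth-order effective Hamiltonian

Give each bond its own hopping amplitude. Each monomial in the expansion of Eq. (3) then defines a multigraph of hops. Only connected graphs contribute, because $\mathcal W$ factorizes over decoupled subsystems.

Every site must recover its particle number. A bond that lies on no cycle is therefore used equally often in both directions. Through sixth order, the only possible graphs are trees with even multiplicities and a hexagon with each bond used once. Every hop touches exactly one $\mathcal P$ site, and reversing a moment takes at least $2n$ hops at that site.

*Trees.* A $\mathcal P$ site with exactly two hops is a leaf and cannot flip. Reflecting its orbital perpendicular to the bond is a symmetry of the graph Hamiltonian, and it exchanges $|\pm\rangle$ up to phases. The coefficient is thus the identity on that doublet. At most one $\mathcal P$ site has more than two hops, so trees give only single-site operators.

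The sum of these operators at site $i$ respects the symmetries of that site. Time reversal forbids $\sigma_i$, and reflection in the $x$ axis forbids $\sigma_i^y$. A $120^\circ$ rotation multiplies $|+\rangle\langle-|$ by $e^{\pm4\pi in/3}$, which forbids $\sigma_i^x$ for $n=2$. For $n\ge4$, six hops are too few to flip the moment.

For $n=3$, a flip uses all six hops and has no intermediate state in the range of $\Pi$. The only sixth-order term of Eq. (3) without an intermediate $\Pi$ is $-t^6\Pi V(RV)^5\Pi$ [14]. This gives $\Gamma$.

*Hexagon.* The coefficient is diagonal in the moments, and again there is no intermediate $\Pi$. Write each resolvent as $\int_0^\infty e^{-\tau H_0}d\tau$. The sum over orderings becomes a time-ordered integral, which factorizes into a convolution of six on-site propagators.

Each $\mathcal S$ site contributes $G_s$. At a $\mathcal P$ site, the occupied circular orbital has propagator $G_1$ and the empty one has $G_2$. The incoming and outgoing bond directions differ by $120^\circ$, so this site contributes

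$$
\tfrac12\big(e^{\pm2\pi i\sigma/3}G_1+e^{\mp2\pi i\sigma/3}G_2\big)
=\tfrac14\big[-(G_1+G_2)\pm i\sqrt3\,\sigma(G_1-G_2)\big].
$$

The sign is set by the sense of circulation. Multiplying three such factors and adding both senses gives

$$
-\tfrac1{32}(G_1+G_2)^3+\tfrac3{32}(G_1+G_2)(G_1-G_2)^2(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1).
$$

The energy is the integral of $-t^6G_s^3$ times this expression. Each pair $\langle ij\rangle$ lies on exactly one hexagon, which yields Eq. (5).

In imaginary time, $G_1\pm G_2$ equals $e^{-\epsilon_p^+\tau}(n+1\pm e^{-4Jn\tau})$ for $\tau>0$ and $ne^{-\epsilon_p^-|\tau|}$ for $\tau<0$. Both are strictly positive, while $G_s(\tau)$ is nonnegative and nonzero. Their convolution is positive, so $K>0$. ∎

### B. The plateau $(m,n)=(2,3)$

Use the energy unit $U/3$, so that $U_s=3$ and $W=4J=2$. By number conservation, $K$ and $\Gamma$ do not depend on $\mu$ within the plateau, and we set $\mu=5$. Closing the contour in Eq. (5) to the left gives

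$$
\frac K{t^6}=432\sum_{z=-1,-2}{\rm Res}\,\frac{(8+z)^3(25-z^2)}{(1-z)^6(1+z)^3(2+z)^3(7-z)^3}
=432\Big(\frac{21329}{32768}-\frac{30070}{177147}\Big)\simeq207.86 .
$$

For $\Gamma$, label a state by the number $k$ of $p_+$ bosons removed, the number $l$ of $p_-$ bosons added, and the excess occupations $q=(q_1,q_2,q_3)$ of the three neighbors. Its energy is

$$
E=(k-l)^2+2(3-k)l+\tfrac12\sum_aq_a(3q_a-1).
$$

The $\mathcal P$ matrix elements and the factors $1/\sqrt2$ multiply to $3!/8$ on every path. On the neighbors, use the unnormalized basis $\prod_a(s_a^\dagger)^{2+q_a}|0\rangle$, whose relative squared norm is $\mathcal N=\prod_a[(2+q_a)!/2]$. Raising $q_a$ then has amplitude $u_a$, and lowering it has amplitude $(2+q_a)u_a$.

Including the energy denominators, the amplitudes after one or two hops are $\prod_au_a^{|q_a|}$ times the following numbers.

| $q$ | $(1,0,0)$ | $(-1,0,0)$ | $(2,0,0)$ | $(1,1,0)$ | $(1,-1,0)$ | $(0,0,0)$ | $(-2,0,0)$ | $(-1,-1,0)$ |
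|---|---|---|---|---|---|---|---|---|
| amplitude | $1/2$ | $2/9$ | $1/18$ | $1/6$ | $11/63$ | $0$ | $2/207$ | $2/45$ |

Let $\chi$ be the amplitude after the third hop, before division by $E$. By time reversal, the last three hops supply the same amplitude, without complex conjugation. Let $w$ be the sum of the squared phases over distinct permutations of $q$. The rows with $w=-3$ carry the phase $u_a^2u_b$, and the other rows have phase one.

| $(k,l)$ | $q$ | $w$ | $\chi$ | $\mathcal N$ | $E$ |
|---|---|---|---|---|---|
| (3,0) | (3,0,0) | 3 | 1/18 | 60 | 21 |
| (3,0) | (2,1,0) | −3 | 2/9 | 36 | 15 |
| (3,0) | (1,1,1) | 1 | 1/2 | 27 | 12 |
| (2,1) | (1,0,0) | 3 | −19/42 | 3 | 4 |
| (2,1) | (2,−1,0) | −3 | 2/7 | 6 | 10 |
| (2,1) | (1,1,−1) | 3 | 43/63 | 9/2 | 7 |
| (1,2) | (−1,0,0) | 3 | −1349/2415 | 1/2 | 11 |
| (1,2) | (−2,1,0) | −3 | 89/483 | 3/2 | 17 |
| (1,2) | (−1,−1,1) | 3 | 26/35 | 3/4 | 14 |
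| (0,3) | (−2,−1,0) | −3 | 22/345 | 1/4 | 36 |
| (0,3) | (−1,−1,−1) | 1 | 4/15 | 1/8 | 33 |

Hence $\Gamma/t^6=\frac34\sum w\mathcal N\chi^2/E\simeq1.1758$. Restoring units multiplies both couplings by $3^5/U^5$ and gives Eq. (7).

### C. A volume-independent transformation

From now on, $C$ denotes a constant independent of $M$, small $t$, and the sets considered. It may depend on the couplings and on a fixed upper bound for $\theta=T/K$.

**Lemma 1.** *There is a real, number-conserving circuit $\mathcal U$ of bounded depth, with local gates $1+O(t)$, such that*

$$
\tilde H=\mathcal U^\dagger H\mathcal U={\rm const}+H_0-K\sum_{\langle ij\rangle}\sigma_i\sigma_j-\Gamma\sum_i\sigma_i^x+\sum_x\phi_x. \tag{S1}
$$

*Each $\phi_x$ is real and Hermitian, acts in a ball $B_x$ of fixed radius $r_0$, and obeys*

$$
\pm\phi_x\le C\,(t\,h_{B_x}+t^7). \tag{S2}
$$

*Proof.* Call an operator on a set $X$ of bounded size *tame* if it is real, conserves the particle number in $X$, and has norm at most $C(1+N)^2$ in the $N$-particle sector. Since $h_x$ grows quadratically, a tame Hermitian operator obeys $\pm O\le C(1+h_X)$. Every term of $H$ is tame.

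Consider gates $e^{t^kS}$ with $S$ local, bounded, real, anti-Hermitian and number conserving. Conjugating a tame operator by a bounded number of layers of such gates enlarges its support by a bounded amount. The Taylor coefficients in $t$ and the remainders are again tame.

Proceed successively for $k=1,\dots,6$. Write the current order-$t^k$ term as $\sum_xO_x$, with $O_x$ tame and Hermitian on a ball $X$ about $x$. Set

$$
S_x=h_X^{-1}(1-\Pi_X)O_x\Pi_X-{\rm H.c.}
$$

This is bounded because $\Pi_X$ fixes the particle number. Arrange the gates $e^{t^kS_x}$ in a bounded number of layers with disjoint supports, and conjugate. Lower orders are unchanged, while $O_x$ becomes

$$
O_x+[S_x,H_0]=\Pi_XO_x\Pi_X+(1-\Pi_X)O_x(1-\Pi_X).
$$

The second term lies between $\pm Ch_X$, so after multiplication by $t^k$ it obeys Eq. (S2). So does the tame remainder of order $t^7$.

Expand the first term as a combination of operators $\sigma_Y\Pi_X$, where $\sigma_Y$ is a real Pauli string on the doublets and $\sigma_\emptyset=1$. Replacing $\sigma_Y\Pi_X$ by $\sigma_Y$ makes another error between $\pm Ch_X$. Thus $\tilde H=H_0+\sum_{k\le6}t^kA_k+\sum_x\phi_x$, where each $A_k$ is a combination of Pauli strings. It is determined by its restriction to the range of $\Pi$.

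To identify $A_k$, fix the volume and work at the atomic particle number. There $\tilde H$ commutes with $\Pi$ up to $O(t^7)$. On the range of $\Pi$ we therefore have $\sum t^kA_k=v^\dagger H_{\rm eff}v+O(t^7)$ for a unitary $v=1+O(t)$. By Proposition 1, $H_{\rm eff}$ is scalar below sixth order, so $v$ has no effect through that order. This proves Eq. (S1). ∎

### D. Probability of a domain wall

Let $\rho$ be the Gibbs state of $\tilde H$ at $T>0$. For a state $\omega$ of finite energy, write $\omega(O)={\rm Tr}\,\omega O$ and

$$
F(\omega)=\omega(\tilde H)-TS(\omega),\qquad D(\omega)=F(\omega)-F(\rho)=TS(\omega\Vert\rho)\ge0.
$$

**Lemma 2.** *For every set of sites $A$, $\ \omega(h_A)\le C\,[D(\omega)+K|A|]$.*

*Proof.* Let $A_k$ be the $2r_0k$-neighborhood of $A$, and put $\eta_k=\omega(h_{A_k})$. Replace the state on $A_k$ by a product of on-site ground states, keeping the exterior marginal.

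By Eq. (S2), the energy changes by at most $-\eta_k+Ct\eta_{k+1}+CK|A_k|$. By subadditivity, the entropy falls by at most $S(\omega_{A_k})$. The Gibbs variational principle gives

$$
TS(\omega_{A_k})\le\tfrac12\eta_k+T\ln{\rm Tr}\,e^{-h_{A_k}/2T}\le\tfrac12\eta_k+CK|A_k|.
$$

The new state has free energy at least $F(\rho)$, so

$$
\eta_k\le2D(\omega)+CK|A_k|+Ct\,\eta_{k+1}.
$$

For small $t$, iterating this inequality proves the lemma, since $|A_k|\le C(1+k)^2|A|$ and $\eta_k\le\omega(H_0)<\infty$. ∎

Define the commuting binary observables $\xi_i=2|+\rangle\langle+|_i-1$. They satisfy $|\xi_i-\sigma_i|\le Ch_i$.

**Lemma 3.** *Let $\Omega\subset\mathcal P$, and let $\gamma$ be the set of bonds $\langle ij\rangle$ with $i\in\Omega$ and $j\notin\Omega$. Let $E_\Omega$ be the event that $\xi_i=-1$ and $\xi_j=1$ on all these bonds. For $0\le\alpha\le4$, we have $\rho(E_\Omega)\le e^{-r|\gamma|}$, where*

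$$
r=\frac2\theta\big(1-e^{-\theta\alpha/2}\big)-\frac{|\Gamma|}{36K}\sinh6\alpha-Ct. \tag{S3}
$$

*Proof.* Count violations of $E_\Omega$ with

$$
Q=\sum_{\langle ij\rangle\in\gamma}\Big(\frac{1+\xi_i}2+\frac{1-\xi_j}2\Big).
$$

Site $i$ appears in this sum $d_i\le6$ times, and $\sum_id_i=2|\gamma|$. Put

$$
f=e^{-\alpha Q},\qquad \Phi(\alpha)=-\ln\rho(f^2),\qquad \omega=e^{\Phi}f\rho f.
$$

Then $\rho(E_\Omega)\le e^{-\Phi}$, $\Phi'=2\omega(Q)$ and $0\le\Phi\le4\alpha|\gamma|$.

Extend $\Omega$ to whole unit cells. Let $A$ be the union of the balls $B_x$ that straddle its boundary or contain an endpoint of $\gamma$. Then $|A|\le C|\gamma|$. All errors below are controlled by $\mathcal E=t\,\omega(h_A)+t^7|\gamma|$.

*Step 1: gain from removing the wall.* Let $\omega'=(\Theta\omega_\Omega\Theta)\otimes\omega_{\Omega^c}$. This is a density matrix, and $S(\omega')\ge S(\omega)$ by subadditivity.

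Every real term supported on one side has the same expectation in $\omega$ and $\omega'$. This includes each $h_x$ and $\sigma_i^x$. The straddling terms $\phi_x$ therefore change by at most $C\mathcal E$ in total.

A bond of $\gamma$ lowers its energy by $-K[\omega(\sigma_i\sigma_j)+\omega(\sigma_i)\omega(\sigma_j)]$. Replacing $\sigma$ by $\xi$ costs at most $C\mathcal E$ in total. Apply $-xy\ge y-x-1$, valid for $x,y\in[-1,1]$, to both products. Since $D(\omega)\ge F(\omega)-F(\omega')$, we obtain

$$
D(\omega)\ge2K|\gamma|-4K\omega(Q)-C\mathcal E. \tag{S4}
$$

*Step 2: cost of the bias.* The state $\hat\omega=e^\Phi\rho^{1/2}f^2\rho^{1/2}$ has the same spectrum, and hence the same entropy, as $\omega$. It satisfies $\hat\omega\le e^\Phi\rho$. Operator monotonicity of the logarithm then gives $D(\hat\omega)\le T\Phi$. Since $\rho$ commutes with $\tilde H$,

$$
D(\omega)-D(\hat\omega)=\omega\big(\tilde H-\tfrac12f\tilde Hf^{-1}-\tfrac12f^{-1}\tilde Hf\big).
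$$

Both $H_0$ and the Ising term commute with $f$ and drop out. By convexity and $d_i\le6$, the transverse field contributes at most

$$
|\Gamma|\sum_i(\cosh\alpha d_i-1)\le\tfrac13|\Gamma||\gamma|(\cosh6\alpha-1).
$$

In $f\phi_xf^{-1}$, only the factors of $f$ inside $B_x$ survive. They are bounded, have bounded inverses, and commute with $h_{B_x}$. Equation (S2) says that $g^{-1/2}\phi_xg^{-1/2}$ has norm at most $C$, where $g=th_{B_x}+t^7$. The same holds after conjugation, with a larger $C$. Hence

$$
D(\omega)\le T\Phi+\tfrac13|\Gamma||\gamma|(\cosh6\alpha-1)+C\mathcal E. \tag{S5}
$$

*Step 3: closing the estimate.* Equation (S5) implies $D(\omega)\le CK|\gamma|+Ct\,\omega(h_A)$. For small $t$, Lemma 2 then gives $\omega(h_A)\le CK|\gamma|$, and so $\mathcal E\le CtK|\gamma|$.

Combine Eqs. (S4) and (S5) and divide by $2K|\gamma|$. With $\psi=\Phi/|\gamma|$,

$$
\psi'+\frac\theta2\psi\ge1-\frac{|\Gamma|}{6K}(\cosh6\alpha-1)-Ct,\qquad\psi(0)=0.
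$$

Integration gives $\psi(\alpha)\ge r$. ∎

### E. Proof of the theorem

In case (a), choose $\alpha=4$, which gives $r\ge1.08-Ct$. In case (b), choose $\alpha=5/4$, which gives $r\ge1.230-0.168-Ct$. For small $t$ we may use $r=1.05$ in both cases.

The domain walls of $\xi$ are disjoint simple loops on the honeycomb lattice dual to $\mathcal P$. If noncontractible loops occur, two adjacent ones bound an annulus. Lemma 3 applies to this annulus or to its complement. Such loops have length $\ell\ge M$, and there are at most $3M^22^\ell$ of each length. Since $r>\ln2$, their total probability vanishes as $M\to\infty$.

Otherwise, $\xi_i\ne\xi_j$ requires a contractible loop enclosing $i$ or $j$. Loop lengths are even. One loop of length 6 encloses a given site, and there is none of length 8.

A loop of length $\ell$ around $i$ crosses a fixed lattice line through $i$ on both sides. Its edges have length $1/\sqrt3$ in units of the $\mathcal P$ spacing, so it crosses one of the first $\ell/3$ bonds on a chosen side. From that edge there are at most $2^{\ell-2}$ ways to complete it. There are thus at most $\ell2^\ell/12$ such loops.

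Allowing for two sites and two signs,

$$
\rho(\xi_i\ne\xi_j)\le4\Big[e^{-6r}+\frac1{12}\sum_{\ell=10,12,\dots}\ell\,(2e^{-r})^\ell\Big]+o(1)<0.23
$$

for large $M$. Therefore $\rho(\xi_i\xi_j)>0.54$.

It remains to return to the original variables. The local operator $\mathcal U^\dagger L_i\mathcal U-L_i$ has norm at most $CtN$ in its $N$-particle sector. Also $(L_i-n\xi_i)^2\le Ch_i$, and Lemma 2 gives $\rho(h_x)\le CK$. Hence $\rho\big((\mathcal U^\dagger L_i\mathcal U-n\xi_i)^2\big)\le Ct^2$. By the Cauchy-Schwarz inequality,

$$
\langle L_iL_j\rangle=n^2\rho(\xi_i\xi_j)+O(t), \tag{S6}
$$

uniformly in $i$, $j$ and $M$. This proves Eq. (6).

The same estimate, with $\hat n_x$ and its atomic value in place of $L_i$ and $n\xi_i$, bounds the number fluctuations. All bounds are uniform as $T\to0$. ∎

### F. Proof of Proposition 2

Let $\rho_I$ be the Gibbs state of $H_I=H_0-K\sum_{\langle ij\rangle}\xi_i\xi_j$. Up to a constant, $\tilde H-H_I$ is a sum of terms obeying Eq. (S2). The proof of Lemma 2 also applies to $H_I$. Therefore

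$$
S(\rho\Vert\rho_I)\le S(\rho\Vert\rho_I)+S(\rho_I\Vert\rho)=T^{-1}(\rho_I-\rho)(\tilde H-H_I)\le CtM^2.
$$

Under $\rho_I$, the $\xi_i$ form a classical triangular Ising model with reduced coupling $1/\theta$ and a reduced field that vanishes as $t\to0$. For $Y=\sum_i\xi_i$ and $\lambda>0$, the entropy inequality gives

$$
\lambda\rho(|Y|)\le S(\rho\Vert\rho_I)+\ln\rho_I(e^{\lambda|Y|}).
$$

Let $M\to\infty$ and then $t\to0$. The upper limit of $\rho(|Y|)/M^2$ is at most $[P(\lambda)-P(0)]/\lambda$, where $P$ is the Ising pressure as a function of the reduced field. As $\lambda\downarrow0$, this tends to the spontaneous magnetization, which is zero for $\theta>4/\ln3$ [18]. The bound $Y^2\le M^2|Y|$ and Eq. (S6) complete the proof. ∎

### G. Fourth-order exchange

By the graph expansion of Appendix A, two-site terms first arise from $\mathcal P$–$\mathcal S$–$\mathcal P$ chains. Single-site terms sum to scalars by rotation and time-reversal symmetry.

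On a chain, the parity of the transverse orbital is conserved at each end. Each sector $(\nu_1,\nu_2)\in\{0,1\}^2$ therefore has a unique unperturbed ground state. Its fourth-order energy is

$$
t^4\big[\langle VRV\rangle\langle VR^2V\rangle-\langle V(RV)^3\rangle\big].
$$

Let $E_{\nu_1\nu_2}$ be the part that uses both bonds. Then $\kappa=E_{11}-E_{10}-E_{01}+E_{00}$.

This part is bilinear in the excitation channels of the two ends. An end with $\nu=0$ has one particle channel, with interaction energy $W$ and unit weight. An end with $\nu=1$ has a hole channel and two particle channels, with interaction energies $W$ and $U_+$, all of unit weight. The $W$ channel cancels in $\kappa$, leaving the hole and $U_+$ channels.

The product $\langle VRV\rangle\langle VR^2V\rangle$ gives the first term of Eq. (8). The remaining paths are classified by their middle state.

- With two holes, the $\mathcal S$ site is triply occupied. The amplitude is $2\sqrt6/\Delta_1$ and the energy is $2\Delta_1+U_s$.
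- With one hole and one particle, the amplitude is $2/\Delta_1+1/\Delta_2$ and the energy is $U_+$. This occurs in two ways.
- Two particles are impossible, because the $\mathcal S$ site holds only one boson.

Each middle state contributes minus its squared amplitude divided by its energy. This gives the other two terms of Eq. (8). ∎
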